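\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\BrPic}{BrPic}
\newcommand{\BP}{\mathbf{BrPic}}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ejem}[teor]{Example}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}

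\begin{document}

\title{Strongly graded tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a $G$-graded tensor category strongly graded if, for each $\sigma\in G$, the unit is a quotient of a product of an object of degree $\sigma$ and an object of degree $\sigma^{-1}$. We prove that this holds exactly when the homogeneous components multiply as invertible bimodule categories, and we describe the 2-category of strongly graded tensor categories in terms of coherent Morita $G$-actions. The field and the group are arbitrary, and neither duals nor finiteness are assumed. In particular, we classify the faithfully graded extensions of every rigid tensor category.
\end{abstract}

\maketitle

\section{Introduction}

A ring $A=\bigoplus_{\sigma\in G}A_\sigma$ is strongly graded if $1\in A_\sigma A_{\sigma^{-1}}$ for all $\sigma\in G$. Crossed products are the best known examples. By a theorem of Dade \cite{Da}, $A$ is strongly graded exactly when taking the neutral component is an equivalence from graded $A$-modules to $A_e$-modules. The $A_\sigma$ are then invertible $A_e$-bimodules, and $A$ is described by a monoidal functor from $G$ to the categorical-group of such bimodules.
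\smallbreak

Galindo \cite{Ga1} developed the theory of crossed products for tensor categories. In his paper, and in ours, a tensor category is a $k$-linear abelian monoidal category with biexact tensor product and $\End(I)=k$. It need not be rigid or satisfy any finiteness condition. His main result \cite[Theorem 4.1]{Ga1} is a biequivalence between coherent outer $G$-actions and the $G$-graded tensor categories that have an invertible object in every degree. This hypothesis already excludes the representations of $SL_2$, graded by parity.
\smallbreak

Etingof, Nikshych and Ostrik \cite{ENO} classified the faithfully graded extensions of a fusion category by monoidal 2-functors to its Brauer--Picard 2-categorical group. Davydov and Nikshych \cite[Theorem 8.5]{DN} proved the corresponding statement for finite rigid tensor categories over an algebraically closed field. These theorems need no invertible objects, but they assume duals and finiteness. Thus they neither contain Galindo's theorem nor follow from it.
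\smallbreak

Our goal is a classification that contains both, under the weakest possible hypothesis. Call a graded tensor category $\E=\bigoplus_{\sigma\in G}\E_\sigma$ \emph{strongly graded} if for every $\sigma$ there is an epimorphism $X\otimes Y\to I$ with $X\in\E_\sigma$ and $Y\in\E_{\sigma^{-1}}$. Call a monoidal pseudofunctor from $G$ to the bimodule categories over $\C$ a \emph{coherent Morita $G$-action} over $\C$. We prove that \emph{for every field and every group, the 2-category of strongly $G$-graded tensor categories is biequivalent to the 2-category of coherent Morita $G$-actions over tensor categories, and the actions over rigid tensor categories correspond to all the faithfully graded rigid tensor categories} (Theorem \ref{main}).
\smallbreak

Translating between a pseudofunctor and an associative product is formal, as in \cite{ENO,DN}. The substance of the theorem lies in three other statements.
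\begin{itemize}
\item The products $\E_\sigma\boxtimes_{\E_e}\E_\tau\to\E_{\sigma\tau}$ are equivalences \emph{if and only if} $\E$ is strongly graded (Theorem \ref{dade}). So the classification cannot be extended to a larger class.
\item Our bimodule categories are only required to have finite colimits. Their direct sum is nevertheless abelian, with biexact tensor product (Theorem \ref{exact}).
\item If $\E_e$ is rigid and $\E_\sigma\otimes\E_{\sigma^{-1}}\neq0$ for all $\sigma$, then $\E$ is rigid (Theorem \ref{rigid}).
\end{itemize}
The usual tools of the finite theory, namely internal Homs, projective objects and duals, are not available here. Indeed, a strongly graded tensor category may have no nonzero dualizable object outside its neutral component (Example \ref{sphere}). We work instead with modules over the non-unital algebra $Y\otimes X$, following the idea of Quillen's firm modules over rings \cite{Qu}. We also prove that, when the objects of $\C$ have finite length, allowing arbitrary presentable bimodule categories over $\Ind(\C)$ produces no new extensions (Theorem \ref{ind}). This is the only place where a finiteness hypothesis is needed for a classification statement, and we do not know whether it can be removed there.
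\smallbreak

Several related results are known under finiteness assumptions. The correspondence between graded module categories and module categories over $\E_e$ appears in \cite[Theorem 3.3]{Ga3} for fusion categories, and in \cite{GJS} for finite rigid tensor categories. Deshpande and Mukhopadhyay \cite[Corollary 2.11]{DMu} deduced rigidity from the neutral component for weakly fusion categories. D\'ecoppet and Stroi\'nski \cite{DS} studied Morita equivalences of finite monoidal categories whose projective objects have duals. Stefanich \cite{St} classified the invertible presentable linear categories over G-rings, which covers the case $\C=\mathrm{Vec}$ of Corollary \ref{indcor}.
\smallbreak

Section \ref{prelim} fixes conventions and gives examples. Section \ref{secdade} contains the analogue of Dade's theorem, and Section \ref{secinherit} studies the properties that pass from $\E_e$ to $\E$. The classification is proved in Section \ref{secmain}. Section \ref{secind} treats presentable bimodule categories, and Section \ref{seccompare} recovers the theorems of \cite{Ga1,ENO,DN}.

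\section{Preliminaries}\label{prelim}

\subsection{General conventions}
We fix a field $k$ and a group $G$. Categories and functors are $k$-linear. Categories are essentially small, except in Section \ref{secind}. We write $AB$ for $A\otimes B$, and $1_A$ for the identity of $A$. As in \cite{Ga1}, unit constraints are identities and monoidal functors are strictly unital. Outside Section \ref{secmain} we suppress associativity constraints, using the coherence theorem.

A \emph{right exact monoidal category} is an additive monoidal category with cokernels whose tensor product preserves cokernels in each variable. Module categories are likewise assumed to be additive with cokernels, with actions right exact in each variable. They are \emph{not} assumed abelian. A \emph{quotient map} is a finite composite of cokernel maps. Quotient maps are epimorphisms, and right exact functors preserve them. In an abelian category they are exactly the epimorphisms.

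The left and right duals $V^*$ and ${}^*V$, when they exist, satisfy
\[
\Hom(AV,B)\cong\Hom(A,BV^*),\qquad \Hom(VA,B)\cong\Hom(A,{}^*V\,B).
\]
Rigid means that every object has both duals.

\subsection{Bimodule categories}
Let $\C$ be a right exact monoidal category, $\M$ a right module category and $\N$ a left module category. A \emph{balancing} of a bifunctor $\Phi:\M\times\N\to\A$ is a natural isomorphism $b_{A,V,N}:\Phi(AV,N)\to\Phi(A,VN)$ such that
\begin{equation}\label{bal}
b_{A,VW,N}=b_{A,V,WN}\circ b_{AV,W,N}\qquad(V,W\in\C).
\end{equation}
The relative tensor product $\M\boxtimes_\C\N$ is defined by a universal property. For every additive $\A$ with cokernels, right exact functors $\M\boxtimes_\C\N\to\A$ are equivalent to balanced bifunctors that are right exact in each variable. This product always exists, and it makes the $\C$-bimodule categories and right exact bimodule functors into a monoidal bicategory; see \cite[Section 6.5]{Ke}, \cite[Section 3]{BBJ} and \cite[Section 4.4]{Lu}. By the universal property, $\M\boxtimes_\C\N$ is generated under finite colimits by the objects $A\boxtimes N$.

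We write $\BP(\C)$ for the 2-categorical group of invertible bimodule categories, bimodule equivalences and their isomorphisms, and $\BrPic(\C)$ for its group of equivalence classes of objects.

Let $\M_1,\dots,\M_n,\N$ be bimodule categories. A \emph{balanced bimodule functor} $\M_1\times\dots\times\M_n\to\N$ is a multilinear functor with $n+1$ natural isomorphisms, which move an object $V\in\C$ out of the first variable, across each comma, and out of the last variable. They are identities for $V=I$, and they satisfy one pentagon for each way of inserting two objects of $\C$ in the list of variables. For $n=2$ they are
\begin{equation}\label{three}
\mu(VA,B)\to V\mu(A,B),\quad \mu(AV,B)\to\mu(A,VB),\quad \mu(A,B)V\to\mu(A,BV).
\end{equation}
Morphisms are natural transformations commuting with these isomorphisms. The balanced bimodule functors that are right exact in each variable correspond to right exact bimodule functors $\M_1\boxtimes_\C\dots\boxtimes_\C\M_n\to\N$.

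\subsection{Strongly graded categories}
A \emph{$G$-grading} of a right exact monoidal category is a direct sum decomposition $\E=\bigoplus_{\sigma\in G}\E_\sigma$ with $I\in\E_e$ and $\E_\sigma\otimes\E_\tau\subseteq\E_{\sigma\tau}$. It is \emph{faithful} if every $\E_\sigma$ is nonzero. Graded module categories are defined in the same way.

\begin{defin}
A \emph{$\sigma$-pair} $(X,Y,\eps)$ consists of objects $X\in\E_\sigma$, $Y\in\E_{\sigma^{-1}}$ and a quotient map $\eps:XY\to I$. We say that $\E$ is \emph{strongly graded} if it has a $\sigma$-pair for every $\sigma\in G$.
\end{defin}

Strongly $G$-graded tensor categories, graded monoidal functors and monoidal natural transformations form a 2-category. Every crossed product tensor category is strongly graded. (In \cite{Ga2} the term ``strongly graded'' is used for crossed products only.) If $\E$ is strongly graded by $G$, then $\E$ with the reversed tensor product is strongly graded by $G^{op}$. Hence every statement below has a mirror image.

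\begin{ejem}\label{sphere}
Consider the quiver with six vertices $x_i,y_j,z_l$ and arrows $f_{ji}:x_i\to y_j$, $g_{lj}:y_j\to z_l$, where $i,j,l\in\{1,2\}$. For $\lambda\in k^*$, let $\E_\lambda$ be the category of its finite dimensional representations satisfying
\[
g_{l1}f_{1i}=\lambda_{il}\,g_{l2}f_{2i},\qquad \lambda_{11}=\lambda,\quad\lambda_{12}=\lambda_{21}=\lambda_{22}=1 .
\]
These are twisted constructible sheaves on a 2-sphere. For any subgroup $G\subseteq k^*$, the vertexwise tensor product makes $\E=\bigoplus_{\lambda\in G}\E_\lambda$ a graded tensor category.

Let $P_i^\lambda\in\E_\lambda$ be $k$ at $x_i$ and at all $y_j,z_l$, and zero at the remaining vertex. All arrows between copies of $k$ are $1$, except that $g_{11}=\lambda$ in $P_1^\lambda$. Then $P_i^\lambda\otimes P_i^{\lambda^{-1}}=P_i^1$, and $I$ is a quotient of $P_1^1\oplus P_2^1$. So $\E$ is strongly graded.

Each arrow is a monoidal natural transformation between two monoidal functors $\E\to\mathrm{Vec}$, so it is invertible on any object that has a dual. For such an object of $\E_\lambda$ put $u_i=f_{2i}f_{1i}^{-1}$ and $v_l=g_{l2}^{-1}g_{l1}$. The relations read $v_l=\lambda_{il}u_i$, whence $\lambda u_1=u_2=u_1$. So for $\lambda\ne1$ no nonzero object of $\E_\lambda$ has a dual.
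\end{ejem}

\begin{ejem}\label{nat}
The category of finite dimensional $\mathbb N$-graded vector spaces is faithfully graded by parity. It is not strongly graded, since $I$ is not a quotient of a product of two odd objects.
\end{ejem}

\section{Dade's theorem for monoidal categories}\label{secdade}

The next sequence is familiar in the theory of abelian envelopes \cite{Co}. We need it without assuming that the category is abelian.

\begin{lem}\label{unit}
Let $\eps:U\to I$ be a quotient map in a right exact monoidal category. Then $\eps$ is a cokernel of $d=\eps\otimes1_U-1_U\otimes\eps:UU\to U$.
\end{lem}

\begin{proof}
Let $q:U\to Q$ be a cokernel of $d$, and write $\eps=\bar\eps q$. The morphisms $\bar\eps\otimes q$ and $1_Q\otimes\eps$ from $QU$ to $Q$ agree after composition with the epimorphism $q\otimes1_U$, so they are equal. If $f:Z\to Q$ satisfies $\bar\eps f=0$, then
\[
f\circ(1_Z\otimes\eps)=(1_Q\otimes\eps)(f\otimes1_U)=(\bar\eps f)\otimes q=0,
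\]
and so $f=0$. Thus $\bar\eps$ is a monomorphism. Write $\eps=p_n\cdots p_1$, where each $p_i$ is a cokernel map. Since $\bar\eps$ is monic, $q$ factors successively through $p_1$, $p_2p_1$, \dots, $\eps$. This gives a section of $\bar\eps$, which is therefore invertible.
\end{proof}

\begin{teor}\label{dade}
Let $\E$ be a $G$-graded right exact monoidal category, and put $\C=\E_e$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\E$ is strongly graded.
\item[(b)] The tensor product induces equivalences $\E_\sigma\boxtimes_\C\E_\tau\to\E_{\sigma\tau}$ for all $\sigma,\tau$.
\item[(c)] For every graded left $\E$-module category $\M$, the action induces equivalences $\E_\sigma\boxtimes_\C\M_\tau\to\M_{\sigma\tau}$ for all $\sigma,\tau$.
\item[(d)] $\M\mapsto\M_e$ is a biequivalence from graded left $\E$-module categories to left $\C$-module categories, with right exact module functors as 1-cells.
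\end{enumerate}
\end{teor}

\begin{proof}
(a)$\Rightarrow$(c). We show that the action $\E_\sigma\times\M_\tau\to\M_{\sigma\tau}$ has the universal property of the relative tensor product. Choose a $\sigma$-pair $(X,Y,\eps)$. Put $R=YX\in\C$, and let $d$ be as in Lemma \ref{unit} for $U=XY$. For $L\in\M_{\sigma\tau}$ consider
\[
r=\eps\otimes1_X:XR\to X,\qquad l_L=1_Y\otimes\eps\otimes1_L:RYL\to YL .
\]
Let $(\Phi,b):\E_\sigma\times\M_\tau\to\A$ be balanced and right exact in each variable. Define
\[
\widehat\Phi(L)=\coker\Bigl(\Phi(r,1)-\Phi(1,l_L)\circ b_{X,R,YL}:\Phi(XR,YL)\to\Phi(X,YL)\Bigr),
\]
and let $\pi_L$ be the projection onto this cokernel. Then $\widehat\Phi:\M_{\sigma\tau}\to\A$ is right exact and depends functorially on $\Phi$. We claim that $\Phi\mapsto\widehat\Phi$ is quasi-inverse to restriction along the action.

Suppose first that $\Phi(A,N)=F(AN)$ with $F$ right exact. Then $\widehat\Phi(L)=\coker F(d\otimes1_L)\cong F(L)$ by Lemma \ref{unit}, naturally in $F$ and $L$.

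Now let $\Phi$ be arbitrary, $A\in\E_\sigma$ and $N\in\M_\tau$. Note that $YA\in\C$. Naturality of $b$ in its first variable gives
\[
\Phi(r,1)\circ b_{XR,YA,N}=b_{X,YA,N}\circ\Phi(\eps\otimes1_{XYA},1).
\]
By \eqref{bal} and naturality of $b$ in its middle variable,
\begin{align*}
\Phi(1,l_{AN})\circ b_{X,R,YAN}\circ b_{XR,YA,N}&=\Phi(1,l_{AN})\circ b_{X,RYA,N}\\
&=b_{X,YA,N}\circ\Phi(1_{XY}\otimes\eps\otimes1_A,1).
\end{align*}
So $b$ identifies the morphism defining $\widehat\Phi(AN)$ with $\Phi(d\otimes1_A,1_N)$. By Lemma \ref{unit} there is a unique isomorphism $\kappa_{A,N}:\widehat\Phi(AN)\to\Phi(A,N)$ such that
\[
\kappa_{A,N}\circ\pi_{AN}\circ b_{X,YA,N}=\Phi(\eps\otimes1_A,1).
\]
It is natural in $A$, $N$ and $\Phi$. It remains to check that $\kappa_{A,VN}=b_{A,V,N}\circ\kappa_{AV,N}$ for $V\in\C$. Compose both sides with the epimorphism
\[
\pi_{AVN}\circ b_{X,YAV,N}=\pi_{AVN}\circ b_{X,YA,VN}\circ b_{XYA,V,N}.
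\]
They become $\Phi(\eps\otimes1_A,1)\circ b_{XYA,V,N}$ and $b_{A,V,N}\circ\Phi(\eps\otimes1_{AV},1)$, which agree by naturality of $b$. This proves the claim.

(c)$\Rightarrow$(b). Take $\M=\E$.

(b)$\Rightarrow$(a). Consider the objects of $\E_\sigma\boxtimes_\C\E_{\sigma^{-1}}$ that receive a quotient map from some $X\boxtimes Y$. They are closed under cokernels. They are closed under finite direct sums, because $(X_1\boxtimes Y_1)\oplus(X_2\boxtimes Y_2)$ is a summand of $(X_1\oplus X_2)\boxtimes(Y_1\oplus Y_2)$. So they exhaust the category. Apply this to the object corresponding to $I$.

(c)$\Leftrightarrow$(d). The 2-functor in (d) has the left biadjoint $\N\mapsto\bigoplus_\sigma\E_\sigma\boxtimes_\C\N$, and the unit is an equivalence. So (d) holds exactly when the counit is an equivalence, which is (c) for $\tau=e$. The case of general $\tau$ follows by regrading $\M$ as $\M'_\rho=\M_{\rho\tau}$.
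\end{proof}

\section{Properties inherited from the neutral component}\label{secinherit}

\subsection{Modules over a non-unital algebra}
Let $\E$ be a graded right exact monoidal category with $\C=\E_e$, and let $(X,Y,\eps)$ be a $\sigma$-pair. The object $R=YX$ has the associative multiplication $1_Y\otimes\eps\otimes1_X$. An \emph{$R$-module} is an object $V\in\E$ with a morphism $a:RV\to V$ such that
\[
a\circ(1_Y\otimes\eps\otimes1_{XV})=a\circ(1_R\otimes a).
\]
There is no unit axiom. Let $\N$ be the category of $R$-modules, and $\N_e$ the full subcategory of those lying in $\C$. Define $S:\E\to\N$ and $T:\N\to\E$ by
\[
S(A)=(YA,\,1_Y\otimes\eps\otimes1_A),\qquad T(V)=\coker\bigl(\eps\otimes1_{XV}-1_X\otimes a:XRV\to XV\bigr).
\]
They restrict to functors between $\E_\sigma$ and $\N_e$.

\begin{lem}\label{adj}
$S$ is left adjoint to $T$, and the unit is invertible. In particular $S$ is fully faithful, and $Y\otimes-$ is faithful on $\E$.
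\end{lem}

\begin{proof}
Let $p_V:XV\to T(V)$ be the projection. By Lemma \ref{unit} there is a natural isomorphism $t_A:TS(A)\to A$ with $t_A\,p_{S(A)}=\eps\otimes1_A$. By associativity of $a$ there is a natural morphism $c_V:YT(V)\to V$ with $c_V(1_Y\otimes p_V)=a$. It is a module map $ST(V)\to V$: after composition with the epimorphism $1_{RY}\otimes p_V$, this assertion is again the associativity of $a$.

We check the triangle identities for the unit $t^{-1}$ and the counit $c$. They say that $c_{S(A)}=S(t_A)$ and $T(c_V)=t_{T(V)}$. Composed with the epimorphism $1_Y\otimes p_{S(A)}$, both sides of the first become $1_Y\otimes\eps\otimes1_A$. Composed with the epimorphism $p_{ST(V)}(1_{XY}\otimes p_V)$, the sides of the second become $p_V(1_X\otimes a)$ and $p_V(\eps\otimes1_{XV})$. These are equal by the definition of $T(V)$.
\end{proof}

\begin{teor}\label{exact}
Let $\E$ be a strongly graded right exact monoidal category. If $\C=\E_e$ is abelian, then so is $\E$. If moreover the tensor product of $\C$ is biexact, then so is that of $\E$.
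\end{teor}

\begin{proof}
Fix $\sigma$ and a $\sigma$-pair. Since $R\otimes-$ is right exact, $\N_e$ is abelian, with kernels and cokernels computed in $\C$. The functor $T:\N_e\to\E_\sigma$ preserves cokernels by its construction, and preserves kernels because it is a right adjoint. Every morphism $f$ of $\E_\sigma$ is isomorphic to $TS(f)$. Hence $f$ has a kernel, and the canonical map from its coimage to its image is obtained by applying $T$ to the corresponding isomorphism for $S(f)$. Thus $\E_\sigma$ is abelian and $T:\N_e\to\E_\sigma$ is exact.

Assume now that the tensor product of $\C$ is biexact, and let $W\in\C$. For $V\in\N_e$ the object $VW$ is an $R$-module, and $T(VW)\cong T(V)W$ naturally. Let $f$ be a monomorphism in $\E_\sigma$ and put $K=\ker S(f)$, so that $T(K)=0$. By exactness in $\C$, the kernel of $S(f)\otimes1_W$ is $KW$. Therefore
\[
\ker(f\otimes1_W)\cong T(KW)\cong T(K)W=0 .
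\]
So $-\otimes W$ preserves monomorphisms in every degree. By the mirror argument, so does $W\otimes-$.

Finally, let $A\in\E_\sigma$ and let $f$ be any monomorphism of $\E$. Since $YA\in\C$, the morphism $1_Y\otimes1_A\otimes f$ is monic. The faithful functor $Y\otimes-$ reflects monomorphisms, so $1_A\otimes f$ is monic. Hence $A\otimes-$ is exact, and symmetrically so is $-\otimes A$.
\end{proof}

Recall that an abelian category is \emph{finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional algebra.

\begin{cor}\label{finite}
Let $\E$ be a strongly graded tensor category. Each of the following properties passes from $\E_e$ to every $\E_\sigma$: objects have finite length; Hom spaces are finite dimensional; short exact sequences split; the category is finite.
\end{cor}

\begin{proof}
The first two follow because $Y\otimes-:\E_\sigma\to\E_e$ is exact and faithful. For the third, let $\eta$ be a section of $\eps$. If $f:A\to B$ is an epimorphism in $\E_\sigma$ and $s$ is a section of $1_Y\otimes f$, then $(\eps\otimes1_A)(1_X\otimes s)(\eta\otimes1_B)$ is a section of $f$.

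For the last, let $P$ be a projective generator of $\E_e$. Each $A\in\E_\sigma$ is a quotient of $XYA$, hence of some $(XP)^{\oplus n}$. An abelian category with finite lengths and finite dimensional Hom spaces is finite as soon as all its objects are subquotients of sums of copies of one object \cite[Proposition 2.14]{De}.
\end{proof}

\subsection{Rigidity}
The following fact goes back to \cite[Proposition 1.17]{DMi}. We include a proof that uses neither a symmetry nor finite length.

\begin{lem}\label{simple}
The unit of a rigid tensor category is simple.
\end{lem}

\begin{proof}
Let $0\to U\to I\to Q\to0$ be exact, with $Q\neq0$. The zero map $U\to Q$ factors as an epimorphism $U\to UQ$ followed by a monomorphism. So $UQ=0$, and likewise $QU=0$. The image $J$ of any morphism $ZQ\to U$ then satisfies $JQ=0=JU$, so $J=0$. Thus $\Hom(Z,UQ^*)=0$ for all $Z$. Hence $UQ^*=0$ and $Q^*\cong QQ^*$. The dual $Q^*\to I$ of the projection is monic, so its composite with the coevaluation $I\to QQ^*\cong Q^*$ is a nonzero scalar. Therefore $Q^*\cong I$, and $U\cong UQ^*=0$.
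\end{proof}

\begin{teor}\label{rigid}
Let $\E$ be a $G$-graded tensor category. The following are equivalent.
\begin{enumerate}
\item[(i)] $\E$ is rigid and faithfully graded.
\item[(ii)] $\E_e$ is rigid, and for every $\sigma$ there are $X\in\E_\sigma$ and $Y\in\E_{\sigma^{-1}}$ with $XY\neq0$.
\item[(iii)] $\E_e$ is rigid and $\E$ is strongly graded.
\end{enumerate}
\end{teor}

\begin{proof}
(i)$\Rightarrow$(ii). The adjunctions for duals show that the duals of $X\in\E_\sigma$ have degree $\sigma^{-1}$. If $X\neq0$ then $XX^*\neq0$, since $X$ is a retract of $XX^*X$.

(ii)$\Rightarrow$(iii). Put $V=XY\ne 0$. The evaluation $X(Y\,{}^*V)\to I$ is nonzero, so it is an epimorphism by Lemma \ref{simple}.

(iii)$\Rightarrow$(i). The grading is clearly faithful. Let $A\in\E_\sigma$ and choose a $\sigma$-pair. The objects $P_0=YA$ and $P_1=RYA$ lie in $\E_e$, so they have duals. Let $B,W\in\E$. By Lemma \ref{adj}, the map $f\mapsto1_Y\otimes f$ identifies $\Hom(AB,W)$ with the kernel of
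\begin{gather*}
D:\Hom(P_0B,YW)\to\Hom(P_1B,YW),\\
D(g)=g\circ(1_Y\otimes\eps\otimes1_{AB})-(1_Y\otimes\eps\otimes1_W)\circ(1_R\otimes g).
\end{gather*}
By adjunction we may regard $D$ as a map $\Hom(B,{}^*P_0YW)\to\Hom(B,{}^*P_1YW)$. It is natural in $B$ and $W$, and $D(g\otimes1_Z)=D(g)\otimes1_Z$ for all $Z\in\E$. By the Yoneda lemma, $D$ is composition with $\delta\otimes1_W$, where $\delta=D(1_{{}^*P_0Y}):{}^*P_0Y\to{}^*P_1Y$.

Put $A'=\ker\delta$. Since $-\otimes W$ is exact, we obtain natural bijections
\[
\phi:\Hom(AB,W)\to\Hom(B,A'W)\qquad\text{with}\qquad\phi(f\otimes1_Z)=\phi(f)\otimes1_Z.
\]
The unit and counit of this adjunction are therefore $\phi(1_A)\otimes1_B$ and $\phi^{-1}(1_{A'})\otimes1_W$. Its triangle identities, evaluated at $I$, say that $\phi(1_A):I\to A'A$ and $\phi^{-1}(1_{A'}):AA'\to I$ make $A'$ a right dual of $A$. The mirror argument gives a left dual.
\end{proof}

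\section{Strongly graded tensor categories in terms of coherent Morita $G$-actions}\label{secmain}

\begin{defin}\label{action}
A \emph{coherent Morita $G$-action} over a tensor category $\C$ is a normalized monoidal pseudofunctor $G\to\BP(\C)$. Explicitly, it consists of
\begin{itemize}
\item $\C$-bimodule categories $\M_\sigma$, with $\M_e=\C$;
\item balanced bimodule functors $\mu_{\sigma,\tau}:\M_\sigma\times\M_\tau\to\M_{\sigma\tau}$, right exact in each variable, that induce equivalences $\M_\sigma\boxtimes_\C\M_\tau\to\M_{\sigma\tau}$;
\item isomorphisms of balanced bimodule functors
\[
\omega_{\sigma,\tau,\rho}:\mu_{\sigma\tau,\rho}(\mu_{\sigma,\tau}\times\mathrm{Id})\to\mu_{\sigma,\tau\rho}(\mathrm{Id}\times\mu_{\tau,\rho}).
\]
\end{itemize}
If an index is $e$, then $\mu$ is the action of $\C$ with its canonical structure, and $\omega$ is the corresponding isomorphism in \eqref{three}. Omitting the degrees, we require
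\begin{equation}\label{pent}
\omega_{A,B,\mu(C,D)}\circ\omega_{\mu(A,B),C,D}=\mu(1,\omega_{B,C,D})\circ\omega_{A,\mu(B,C),D}\circ\mu(\omega_{A,B,C},1).
\end{equation}
\end{defin}

As usual, every monoidal pseudofunctor is equivalent to a normalized one.

Let $(\M,\mu,\omega)$ and $(\M',\mu',\omega')$ be actions over $\C$ and $\C'$. A \emph{1-cell} $(H,\theta,\Pi)$ between them consists of a monoidal functor $H:\C\to\C'$, through which $\C$ acts on each $\M'_\sigma$, of $\C$-bimodule functors $\theta_\sigma:\M_\sigma\to\M'_\sigma$ with $\theta_e=H$, and of isomorphisms of balanced $\C$-bimodule functors
\[
\Pi_{\sigma,\tau}:\mu'_{\sigma,\tau}(\theta_\sigma\times\theta_\tau)\to\theta_{\sigma\tau}\mu_{\sigma,\tau}.
\]
If an index is $e$, then $\Pi$ is the module structure of $\theta$. We require
\begin{equation}\label{hex}
\theta(\omega_{A,B,C})\circ\Pi_{\mu(A,B),C}\circ\mu'(\Pi_{A,B},1)=\Pi_{A,\mu(B,C)}\circ\mu'(1,\Pi_{B,C})\circ\omega'_{\theta A,\theta B,\theta C}.
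\end{equation}
A \emph{2-cell} $(H,\theta,\Pi)\to(\widetilde H,\widetilde\theta,\widetilde\Pi)$ is a family of natural transformations $m_\sigma:\theta_\sigma\to\widetilde\theta_\sigma$ such that $m_e$ is monoidal and
\begin{equation}\label{two}
m_{\sigma\tau}\circ\Pi_{\sigma,\tau}=\widetilde\Pi_{\sigma,\tau}\circ\mu'(m_\sigma,m_\tau)\qquad(\sigma,\tau\in G).
\end{equation}
The composite of two 1-cells has functors $\theta'_\sigma\theta_\sigma$ and isomorphisms $\theta'(\Pi)\circ\Pi'$, and 2-cells are composed degreewise. This defines the 2-category of coherent Morita $G$-actions.

\begin{teor}\label{main}
Let $k$ be any field and $G$ any group. The assignment
\[
(\M,\mu,\omega)\longmapsto\bigoplus_{\sigma\in G}\M_\sigma
\]
is a biequivalence from the 2-category of coherent Morita $G$-actions over tensor categories to the 2-category of strongly $G$-graded tensor categories. It restricts to a biequivalence between the actions over rigid tensor categories and the faithfully $G$-graded rigid tensor categories.
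\end{teor}

\begin{proof}
Let $(\M,\mu,\omega)$ be an action over $\C$. Give $\E=\bigoplus_\sigma\M_\sigma$ the tensor product $\mu$, the associator $\omega$ and the unit $I\in\C$. The unit axiom holds by normalization. The pentagon axiom for four homogeneous objects is \eqref{pent}, and its meaning depends on how many of the objects are taken in $\C$:
\begin{center}
\begin{tabular}{|c|l|}
\hline
Objects in $\C$ & Meaning of the pentagons\\
\hline
4 & $\C$ is monoidal\\
3 & each $\M_\sigma$ is a bimodule category\\
2 & each $\mu_{\sigma,\tau}$ is a balanced bimodule functor\\
1 & each $\omega_{\sigma,\tau,\rho}$ is a morphism of balanced bimodule functors\\
0 & the remaining instances of \eqref{pent}\\
\hline
\end{tabular}
\end{center}
So $\E$ is a graded right exact monoidal category satisfying Theorem \ref{dade}(b). By that theorem it is strongly graded. By Theorem \ref{exact} it is abelian with biexact tensor product. Also $\End_\E(I)=\End_\C(I)=k$. Hence $\E$ is a strongly graded tensor category.

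Conversely, let $\E$ be a strongly graded tensor category. Let $\M_\sigma=\E_\sigma$, and let $\mu$ and $\omega$ be the restrictions of its tensor product and its associator. The table shows that these data have the structure required in Definition \ref{action}. By Theorem \ref{dade}, each $\mu_{\sigma,\tau}$ induces an equivalence. We obtain an action whose associated category is $\E$.

Next let $\E$ and $\E'$ come from two actions. Graded additive functors $\E\to\E'$ form a category equivalent to that of families of functors $\theta_\sigma:\M_\sigma\to\M'_\sigma$. A monoidal structure on such a functor is a family of natural isomorphisms $\Pi_{\sigma,\tau}$, trivial on $I$, satisfying \eqref{hex}. With three objects in $\C$, equation \eqref{hex} says that $H=\theta_e$ is monoidal. With two, it says that the $\theta_\sigma$ are bimodule functors. With one, it says that the $\Pi_{\sigma,\tau}$ are morphisms of balanced bimodule functors. So graded monoidal functors are the 1-cells. A natural transformation between two of them is a family $(m_\sigma)$, and it is monoidal exactly when it is a 2-cell. These identifications respect composition. Thus the assignment is essentially surjective and is an equivalence on all Hom categories.

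The last assertion is the equivalence of (i) and (iii) in Theorem \ref{rigid}.
\end{proof}

\begin{obs}
By Theorem \ref{dade}, only strongly graded categories can be described by invertible bimodule categories in this way. Example \ref{nat} shows that faithfulness alone is not enough in the absence of duals.
\end{obs}

In \cite{Ga1} the components of a 1-cell are pseudonatural \emph{equivalences}. The corresponding invertibility holds automatically here.

\begin{prop}
Let $F:\E\to\E'$ be a graded monoidal functor between strongly graded tensor categories, and suppose that its restriction $H:\E_e\to\E'_e$ is right exact. Then $F$ is right exact, and $A\boxtimes W\mapsto F(A)W$ is an equivalence $\E_\sigma\boxtimes_{\E_e}\E'_e\to\E'_\sigma$. In particular, $F$ is an equivalence if $H$ is.
\end{prop}

\begin{proof}
The functor $F$ takes a $\sigma$-pair $(X,Y,\eps)$ to a $\sigma$-pair, so $F(Y)\otimes-$ is exact and faithful. On $\E_\sigma$ the functor $F(Y)\otimes F(-)\cong H(Y\otimes-)$ is right exact. Hence $F$ is right exact. Now apply Theorem \ref{dade}(c) to the graded $\E$-module category $\E'$.
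\end{proof}

An \emph{extension} of $\C$ is a graded tensor category with neutral component $\C$. Equivalences of extensions are graded monoidal equivalences that restrict to the identity of $\C$. Let $\Inv\Z(\C)$ be the group of isomorphism classes of invertible objects of the center.

\begin{cor}\label{obstr}
Let $\C$ be any tensor category. Equivalence classes of strongly $G$-graded extensions of $\C$ are in bijection with pointed homotopy classes of maps $BG\to B\,\BP(\C)$. In particular:
\begin{enumerate}
\item A homomorphism $c:G\to\BrPic(\C)$ determines an obstruction in $H^3(G,\Inv\Z(\C))$. If it vanishes, the choices of $\mu$ for which some isomorphisms $\omega$ exist form, up to equivalence, a torsor over $H^2(G,\Inv\Z(\C))$.
\item Such a pair $(c,\mu)$ comes from an extension if and only if an obstruction in $H^4(G,k^*)$ vanishes. In that case $H^3(G,k^*)$ acts transitively on the classes of these extensions.
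\end{enumerate}
If $\C$ is rigid, this classifies all its faithfully graded rigid extensions.
\end{cor}

\begin{proof}
Under Theorem \ref{main}, equivalences of extensions are the 1-cells with $H=\mathrm{Id}$ and all $\theta_\sigma$ equivalences. These are the monoidal pseudonatural equivalences between pseudofunctors $G\to\BP(\C)$, which gives the bijection. The bimodule endofunctors of $\C$ form $\Z(\C)$. So the homotopy groups of $B\,\BP(\C)$ are $\BrPic(\C)$, $\Inv\Z(\C)$ and $k^*$, with trivial action on $k^*$ by linearity. Statements (1) and (2) are the usual obstruction theory for maps from $BG$ to a space with three homotopy groups; compare \cite[Section 8]{ENO} and \cite[Section 2]{DN}.
\end{proof}

\begin{cor}\label{bimod}
Every invertible bimodule category over a tensor category $\C$ is abelian, and both actions are biexact. It inherits from $\C$ each property listed in Corollary \ref{finite}.
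\end{cor}

\begin{proof}
Since $B\mathbb Z$ is a circle, every object of a 2-categorical group is the image of $1$ under a monoidal pseudofunctor from $\mathbb Z$. So the bimodule category is a component of a strongly $\mathbb Z$-graded tensor category.
\end{proof}

\section{Presentable bimodule categories}\label{secind}

One could also build extensions from locally presentable bimodule categories over $\Ind(\C)$, with colimit preserving actions. A priori these need not contain any nonzero compact object. Note that the proofs of Lemmas \ref{unit} and \ref{adj} and of Theorem \ref{exact} make no use of smallness.

\begin{teor}\label{ind}
Let $\C$ be a tensor category, not necessarily rigid, whose objects have finite length. Let $\hE=\bigoplus_\sigma\hE_\sigma$ be a strongly graded monoidal category with $\hE_e=\Ind(\C)$. Suppose that the $\hE_\sigma$ are locally presentable and that the tensor product preserves their colimits in each variable. Then the objects of finite length form a strongly graded tensor category $\E$ with $\E_e=\C$, and $\hE_\sigma\simeq\Ind(\E_\sigma)$ for all $\sigma$.
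\end{teor}

\begin{proof}
The category $\Ind(\C)$ is a Grothendieck category with biexact tensor product. Its objects of finite length are those of $\C$, and every object is the directed union of its subobjects of finite length. By Theorem \ref{exact}, $\hE$ is abelian with biexact tensor product. For a $\sigma$-pair $(X,Y,\eps)$, the functor $Y\otimes-:\hE_\sigma\to\Ind(\C)$ is exact, faithful and preserves colimits. So filtered colimits are exact in $\hE_\sigma$, which is therefore a Grothendieck category. All objects below are homogeneous.

\emph{Step 1. If $(A_i)$ is a downward directed family of subobjects of $A$, then $\bigcap(A_iB)=(\bigcap A_i)B$ for every $B$.}
Passing to a quotient, we may assume that $\bigcap A_i=0$. Put $L=\bigcap(A_iB)$.

Suppose first that $A\in\Ind(\C)$. A subobject $A'\subseteq A$ of finite length meets some $A_i$ trivially, so $A'B\cap L=0$ by exactness. As $AB$ is the directed union of the $A'B$, we get $L=0$.

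Now let $A\in\hE_\sigma$, and put $K=\bigcap(YA_i)\subseteq YA$. By the first case, $YL\subseteq KB$. The morphism $\eps\otimes1_A$ maps $XK$ into every $A_i$, so it vanishes on $XK$. Hence $\eps\otimes1_{AB}$ vanishes on $XYL\subseteq XKB$. But it maps $XYL$ onto $L$, so $L=0$.

\smallbreak
Call an object \emph{finitely generated} if it is not a directed union of proper subobjects. A finitely generated subobject of a directed union lies in one of its terms. Objects of finite length are finitely generated, and in $\Ind(\C)$ the converse holds.

\emph{Step 2. For each $\sigma$ there is a $\sigma$-pair with $X$ and $Y$ finitely generated.}
Start from any $\sigma$-pair, and choose $U\subseteq XY$ of finite length that maps onto $I$. By exactness, the subobjects $X'\subseteq X$ with $U\subseteq X'Y$ are closed under finite intersections. By Step 1 there is a smallest one, $X_0$. If $X_0$ is a directed union of subobjects $X_j$, then $U\subseteq X_jY$ for some $j$, and so $X_j=X_0$. Thus $X_0$ is finitely generated. By the mirror argument, there is a finitely generated $Y_0\subseteq Y$ with $U\subseteq X_0Y_0$. The restriction of $\eps$ to $X_0Y_0$ is still an epimorphism.

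\emph{Step 3. If $A$ and $B$ are finitely generated, so is $AB$.}
Let $A\in\hE_\sigma$. Then $A$ is the directed union of the images of the maps $XV\to XYA\to A$, where $V\subseteq YA$ has finite length. So one such map $XV\to A$ is an epimorphism.

We claim that $AB$ is finitely generated whenever $VB$ is. Indeed, if $AB$ is a directed union of subobjects $Z_j$, then $VB\subseteq YZ_j$ for some $j$. The epimorphism $XVB\to AB$ then factors through $Z_j$, so $Z_j=AB$.

The claim shows that $AW$ is finitely generated for all $W\in\C$. By the mirror statement, $WB$ is finitely generated for all $W\in\C$ and all finitely generated $B$. Taking $W=V$ and applying the claim again completes this step.

\emph{Step 4.} Choose $\sigma$-pairs as in Step 2. If $A\in\hE_\sigma$ is finitely generated, then $YA\in\C$ by Step 3. Since $Y\otimes-$ is exact and faithful, $A$ has finite length. So the finitely generated objects are those of finite length, and they form a strongly graded tensor category $\E$. Every $A\in\hE_\sigma$ is the directed union of the images of the objects $XV$, which have finite length. A Grothendieck category with this property is the ind-completion of its objects of finite length \cite[Chapitre II, \S4]{Gab}.
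\end{proof}

Let $\BP(\Ind\C)$ be the 2-categorical group of invertible locally presentable $\Ind(\C)$-bimodule categories, formed with the relative tensor product of presentable categories.

\begin{cor}\label{indcor}
If the objects of the tensor category $\C$ have finite length, then $\Ind:\BP(\C)\to\BP(\Ind\C)$ is an equivalence.
\end{cor}

\begin{proof}
By their universal properties, relative tensor products commute with $\Ind$. Equivalences preserve compact objects, so $\Ind$ is an equivalence on Hom groupoids.

As in Corollary \ref{bimod}, any object of $\BP(\Ind\C)$ is the component $\hE_1$ of a $\mathbb Z$-graded monoidal category in which $\hE_n\boxtimes_{\Ind\C}\hE_{-n}\simeq\Ind(\C)$ for all $n$. So $\Ind(\C)$ is generated under colimits by the products $XY$ with $X\in\hE_n$, $Y\in\hE_{-n}$. Thus $I$ is a quotient of some $\bigoplus X_iY_i$, and hence of $(\bigoplus X_i)(\bigoplus Y_i)$. Therefore $\hE$ is strongly graded. By Theorem \ref{ind}, $\hE_1\simeq\Ind(\E_1)$, and $\E_1$ is invertible by Theorem \ref{dade}.
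\end{proof}

\section{Crossed products and finite extensions as special cases}\label{seccompare}

Following \cite{ENO}, a $\C$-bimodule category is \emph{quasi-trivial} if it is equivalent to $\C$ as a left module category.

\begin{prop}
A strongly graded tensor category $\E$ is a crossed product if and only if all its components are quasi-trivial over $\C=\E_e$.
\end{prop}

\begin{proof}
If $N\in\E_\sigma$ is invertible, then $V\mapsto VN$ is an equivalence of left module categories $\C\to\E_\sigma$. Conversely, any such equivalence has the form $V\mapsto VN$ for some $N\in\E_\sigma$. By Theorem \ref{dade}, the functor $B\mapsto BN$ is then an equivalence
\[
\E_{\sigma^{-1}}\simeq\E_{\sigma^{-1}}\boxtimes_\C\C\to\E_{\sigma^{-1}}\boxtimes_\C\E_\sigma\simeq\C.
\]
Choose $B$ with $BN\cong I$. Then $(NB)N\cong N$, and so $NB\cong I$.
\end{proof}

By \cite[Lemma 6.1 and Proposition 6.2]{Ga1}, coherent Morita actions by quasi-trivial bimodule categories are the coherent outer actions. A 1-cell between them is determined by $H$, the invertible objects $\theta_\sigma(I)$ with their pseudonatural structures, and the components of $\Pi$ at these units. Thus \cite[Theorem 4.1]{Ga1} is the restriction of Theorem \ref{main} to a full sub-2-category.
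\smallbreak

Suppose instead that $\C$ is finite and rigid, and that $G$ is finite. By Corollary \ref{bimod}, the objects of $\BP(\C)$ are the usual finite invertible bimodule categories. By Theorem \ref{rigid} and Corollary \ref{finite}, the strongly graded extensions of $\C$ are its faithfully graded finite rigid extensions, and they are semisimple if $\C$ is. In this case Theorem \ref{main} and Corollary \ref{obstr} give the classifications of \cite{ENO} and \cite[Theorem 8.5]{DN}.

\end{document}
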